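\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}

\title{\Large Maximally superintegrable systems on Jordan cones\\
and the multiseparability conjecture}
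\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximally superintegrable Hamiltonian of Ballesteros, Enciso, Herranz and
Ragnisco is shown to be the associative case of a family of systems attached to
Euclidean Jordan algebras. Every $n$-dimensional member has $2n-1$ independent
quadratic integrals, and a converse theorem characterizes the undeformed
members. We then prove that quadratic maximal superintegrability of a Riemannian
natural Hamiltonian implies multiseparability only for $n=2$. For $n=3$ we give
a system that separates in exactly one coordinate system, and for every $n\ge4$
a system that separates in none.
\end{abstract}

\section{Introduction}

A natural Hamiltonian on a Riemannian manifold of dimension $n\ge2$ is
\emph{maximally superintegrable} (MS) if it is Liouville integrable and has
$2n-1$ functionally independent global integrals. We call it \emph{quadratically
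MS} if each of these can be taken to be a quadratic form in the momenta plus a
function of position.

Ballesteros, Enciso, Herranz and Ragnisco~\cite{BEHR} proved that
\begin{equation}\label{old}
\frac{\mathbf p^2+\om^2\mathbf q^2+\sum_jb_jq_j^{-2}}{\ka+\mathbf q^2}
\end{equation}
is quadratically MS in any dimension. Later work produced spherically symmetric
systems with integrals of higher degree~\cite{BEHR2,Ri}, separable MS systems
that are not conformally flat~\cite{KKM}, and a structure theory for
nondegenerate quadratic systems~\cite{KSV}.

The paper~\cite{BEHR} also records the conjecture that the Hamilton--Jacobi (HJ)
equation of a MS system separates in several coordinate systems. It fails if
cubic and quartic integrals are allowed~\cite{PW}. In the quadratic Riemannian
case it fails in dimensions $8,12,16,\dots$, because the geodesic flows of the
quaternionic projective spaces are MS and do not separate~\cite{BDMN}. We know
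of no counterexample in the literature that has been proved in a lower
dimension.

Let $A$ be a Euclidean Jordan algebra with product $\circ$, unit $e$ and scalar
product $\lan u,v\ran=\tr(u\circ v)$. Denote its simple ideals by $A_\al$ and
their units by $e_\al$. Let $\cM$ be the manifold of positive semidefinite
elements $x=\sum x_\al$ whose components have prescribed nonzero ranks, and set
$n=\dim\cM$. Take $b=\sum b_\al e_\al$, where $b_\al=0$ unless $x_\al$ has
maximal rank. We shall prove that
\begin{equation}\label{cH}
\cH(x,\xi)=\frac{4\lan x,\xi^2\ran+\om^2\tr x+\lan b,x^{-1}\ran}{\ka+\la\tr x},
\qquad \ka>0,\quad \la,\om^2,b_\al\ge0,
\end{equation}
is quadratically MS on $T^*\cM$. For $A=\RR^n$, $x_i=q_i^2$ and $\la=1$ this
is~\eqref{old}. In general the metric is neither spherically symmetric nor
conformally flat. We also prove a converse, and we decide the quadratic
Riemannian form of the conjecture in every dimension.

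Two earlier constructions are close to~\eqref{cH}. For simple $A$ and $b=0$, the
limit $\ka=0$ gives Meng's generalized Kepler problems~\cite{Me}. In that case
the brackets~\eqref{br} and the integrals $I^u$ below are his realization of the
Tits--Kantor--Koecher algebra and his Lenz vector. For the algebra $\Sym_3$ of
real symmetric $3\times3$ matrices, $4\lan x,\xi^2\ran$ is the kinetic energy of
the four-body problem at zero angular momentum. Escobar-Ruiz, Miller and
Turbiner~\cite{EMT} found its second-order symmetries and suggested, without a
proof, that it does not separate. We confirm this.

Sec.~\ref{S:int} proves that $\cH$ is MS. In Sec.~\ref{S:eqs} we integrate the
motion and establish the converse. Sec.~\ref{S:geo} gives a curvature
obstruction to separation, and Sec.~\ref{S:sep} treats the conjecture. Standard
facts on Jordan algebras are taken from~\cite{FK,Ja}.

\section{Maximal superintegrability}\label{S:int}

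Write $L_uv=u\circ v$, $P(u,v)=L_uL_v+L_vL_u-L_{u\circ v}$ and $P(u)=P(u,u)$.
One has $T_x\cM=L_xA$, so covectors are classes $\xi\in A/\ker L_x$. The form
$4\lan x,\xi^2\ran$ is dual to a Riemannian metric $g_0$, known for matrices as
the Bures--Wasserstein metric. Define the $A$-valued functions
\[
J_-=x,\qquad J_0=2\,x\circ\xi,\qquad J_+=4P(\xi)x+b\circ x^{-1},
\]
with components $J^u_\bullet=\lan u,J_\bullet\ran$, and put
$\Lambda^{uv}=4\lan[L_u,L_v]x,\xi\ran$. By the Peirce rules these functions
depend only on the class of $\xi$, so their brackets can be computed on
$A\times A$.

\begin{lemma}\label{L:flow}
For any real constants $\ep$ and $b_\al$, the flow of
$\frac12(J^e_++\ep J^e_-)$ satisfies
\begin{equation}\label{flow}
J_-'=2J_0,\qquad J_0'=J_+-\ep J_-,\qquad J_+'=-2\ep J_0.
\end{equation}
Moreover $\{J_-^u,J_-^v\}=\{J_+^u,J_+^v\}=0$ and
\begin{equation}\label{br}
\begin{aligned}
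\{J_-^u,J_0^v\}&=2J_-^{u\circ v},&\{J_0^u,J_0^v\}&=\Lambda^{uv},\\
\{J_-^u,J_+^v\}&=4J_0^{u\circ v}-2\Lambda^{uv},\qquad&
\{J_0^u,J_+^v\}&=2J_+^{u\circ v}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We can assume that $A$ is simple and treat $b$ as a number. Hamilton's equations
are $x'=4x\circ\xi$ and $\xi'=-2\xi^2+\frac b2x^{-2}-\frac\ep2e$, which give the
first two equations in~\eqref{flow}. The third is an identity in the unital
subalgebra generated by $x$ and $\xi$, so by the Shirshov--Cohn theorem it can
be checked in an associative algebra. There $x'=2(x\xi+\xi x)$ and
\[
(4\xi x\xi)'=2b(x^{-1}\xi+\xi x^{-1})-2\ep J_0=-(bx^{-1})'-2\ep J_0 .
\]
The first line of~\eqref{br} is immediate. Since $[L_u,L_v]$ is a derivation,
$\Lambda^{uv}$ is conserved. The other brackets follow by differentiating
$\{J_-^u,J_0^v\}=2J_-^{u\circ v}$ three times along~\eqref{flow} with $\ep=0$.
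\end{proof}

We shall use coupling constant metamorphosis~\cite{HGDR} in the following form.
Let $F_c,G_c$ commute with $K_c$ for every constant $c$, and let the function
$c(z)$ solve $K_c(z)=0$, with $\partial_cK_c\ne0$. Then $\dd c$ is pointwise
proportional to $\dd K_c$. Hence substituting $c(z)$ into $F_c,G_c$ gives
integrals of $c(z)$, and their bracket can be computed with $c$ frozen.

\begin{theorem}\label{T:main}
Set $\ep=\om^2-\la\cH$. For all $u\in A$ the quadratic functions
\[
I^u=J_+^u+\ep J_-^u,\qquad C^u=J_-^uJ_+^u-(J_0^u)^2
\]
are first integrals of~\eqref{cH}, and $2n-1$ of them are functionally
independent. One has $\{I^u,I^v\}=-4\ep\Lambda^{uv}$, and $\cH$ is Liouville
integrable by polynomials in the momenta. Thus $\cH$ is quadratically MS.
\end{theorem}

\begin{proof}
For constant $\ep$, Eqs.~\eqref{flow} preserve $I^u$ and $C^u$. Metamorphosis
with $K_c=J_+^e+(\om^2-\la c)J_-^e-\ka c$ shows that they are integrals of
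$\cH$, and~\eqref{br} gives $\{I^u,I^v\}$. Note that $I^e=\ka\cH$.

\emph{Independence.} Let $\delta$ be a tangent vector to $T^*\cM$ that
annihilates every $I^u$ and $C^u$. Then $\delta\ep=0$ and
$\delta J_+=-\ep\,\delta J_-$. With $Y=J_+-\ep J_-$ we get
\[
(\delta J_-^u)\,Y^u=2J_0^u\,\delta J_0^u ,
\]
an identity between products of linear forms in $u$. If $Y$ and $J_0$ are
linearly independent, unique factorization makes $(\delta J_-,\delta J_0)$
proportional to $(2J_0,Y)$. As $(J_-,J_0)$ embeds $T^*\cM$, the vector $\delta$
is then confined to a line. To find such a point take $J_0\ne0$ with
$\tr J_0=0$, which is possible for $n\ge2$, and rescale $\xi$ until $\tr Y>0$.

\emph{Liouville integrability.} If $\om=\la=0$ the $I^u$ commute, and $n$ of
them are independent because $\partial_\xi J_+=8L_x$ at $\xi=e$. So assume
$(\om,\la)\ne(0,0)$.

Regard $\ep$ as a parameter, and let $S(z,\ep)$ be the span at $z$ of the
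Hamiltonian fields of $J_+^u+\ep J_-^u$ and $\Lambda^{uv}$. These functions
close into a Lie algebra. For $\ep<0$ and $\xi=0$ the space $S$ contains the
tangent space to the fibre, since $x\mapsto\ep x+b\circ x^{-1}$ has negative
definite derivative. So $S$ is coisotropic along the zero section, and the flows
of the Lie algebra spread this property to a neighbourhood. By analyticity $S$
is coisotropic on the dense open set $U$ of pairs $(z,\ep)$ where it has maximal
dimension, say $n+s$.

The set $U$ is invariant under $(x,\xi,\ep)\mapsto(tx,\xi/t,\ep/t^2)$. The
hypersurface $\ep=\om^2-\la\cH(z)$ has equation
$\la(J_+^e+\ep J_-^e)+\ka\ep=\ka\om^2$. It is transversal to this action
wherever $\la\cH\ne2\om^2$, so it meets $U$. Hence the Hamiltonian fields of
$I^u,\Lambda^{uv}$ generically span a coisotropic space of dimension $n+s$.

Over the field $\RR(\cH)$ these integrals realize a form of the reductive
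structure algebra of $A$. They generate a Poisson domain of transcendence degree
$d=n+s-1$ and rank $2s$. Vinberg and Yakimova~\cite[Theorem~2]{VY} proved that,
in characteristic zero, a prime Poisson quotient of the symmetric algebra of an
algebraic Lie algebra with transcendence degree $d$ and rank $2s$ contains $d-s$
independent commuting elements. Clearing denominators and adjoining $\cH$, we
obtain $n$ independent integrals in involution.
\end{proof}

\begin{remark}\label{R:sl2}
By~\eqref{br}, orthogonal idempotents $c_i$ give commuting copies
$J^{c_i}_\bullet$ of $\mathfrak{sl}(2)$ with Casimirs $C^{c_i}$. For $A=\RR^n$
the $I^{c_i}$ are the commuting integrals of~\cite[Theorem~2]{BEHR}, and the
$C^{c_1+\dots+c_m}$ are the partial Casimirs used there.
\end{remark}

\section{Integration of the equations of motion and a converse}\label{S:eqs}

Introduce the time $\tau$ by $2\,\dd t=(\ka+\la\tr x)\,\dd\tau$. The motion under
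$\cH$ then obeys~\eqref{flow}, so $x''+4\ep x=2I$. For $\ep>0$,
\[
x=\frac I{2\ep}+a_1\cos(2\sqrt\ep\,\tau)+a_2\sin(2\sqrt\ep\,\tau),
\qquad a_1,a_2\in A,
\]
and $t(\tau)$ is elementary. For $\ep\le0$ one gets hyperbolic functions or
quadratic polynomials. The linear equation for $x$ is what produces the extra
integrals, both here and in~\cite{BEHR}. We now show that, before the time
change, it forces the Jordan structure.

\begin{definition}
Let $H=\frac12(|p|^2+V)$ be a smooth natural Hamiltonian on a Riemannian
manifold $(M,g)$, and let $\ep\in\RR$. A function $f$ on $M$ is
\emph{oscillating} if $\ddot f+4\ep f$ is a first integral.
\end{definition}

\begin{theorem}\label{T:conv}
There are oscillating coordinates near a point of $M$ if and only if near that
point $M$ is isometric to an open subset of some $(\cM,g_0)\times\RR^k$ and
\[
V=\ep\tr x+\lan b,x^{-1}\ran+4\ep|y|^2+\ell(y).
\]
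Here $y\in\RR^k$, $\ell$ is affine, the $b_\al$ are real and vanish unless
$x_\al$ has maximal rank, and either factor may be absent.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{L:flow}. For the converse, let $\cQ$ be the
space of germs of oscillating functions. Splitting $\dddot f+4\ep\dot f=0$ by
degree in the velocity $v$ gives
\begin{equation}\label{osc}
\nabla^3f(v,v,v)=0,\qquad
\dd\,g(\nabla f,\nabla V)+2\nabla^2f(\nabla V,\cdot)=8\ep\,\dd f.
\end{equation}
By the first equation $f$ is determined by its $2$-jet, so $\dim\cQ<\infty$. Put
$f\circ h=\frac14g(\nabla f,\nabla h)$. In this proof, powers of elements of
$\cQ$ refer to this product.

\emph{Step 1: $\cQ$ is a Jordan algebra.} (Compare Tits'
construction~\cite{Ti}.) Let $\mathbf u(t)\in\RR^2$ be a fundamental system of
$\ddot u=-\ep u$. A function $f$ oscillates exactly when its evolution $f_t$ is
a quadratic form in $\mathbf u(t)$. For $f,h\in\cQ$ the bracket $\{f_s,h_t\}$ is
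biquadratic in $\mathbf u(s),\mathbf u(t)$ and vanishes for $s=t$. It is
therefore $\det(\mathbf u(s),\mathbf u(t))$ times a bilinear form. The Wronskian
is constant, so its $t$-derivative at $t=s$ is quadratic in $\mathbf u(s)$. This
derivative is $4(f\circ h)_s$, whence $f\circ h\in\cQ$.

Since $\nabla_{\nabla h}\nabla h=2\nabla(h^2)$, we have
\begin{equation}\label{hess}
\nabla^2f(\nabla h,\nabla h')=8P(h,h')f .
\end{equation}
So $\nabla^3f(\nabla h,\nabla h,\nabla h)=0$ reads $L_hP(h)=P(h,h^2)$, that is,
\[
2L_h^3+L_{h^3}=2L_hL_{h^2}+L_{h^2}L_h .
\]
Applied to $h$, this gives $h^2\circ h^2=h\circ h^3$, whose linearization is
\[
2L_h^3+L_{h^3}=4L_{h^2}L_h-L_hL_{h^2}.
\]
Subtracting yields the Jordan identity $[L_h,L_{h^2}]=0$.

\emph{Step 2: the radical.} Let $\cN$ be the maximal nil ideal of $\cQ$, and let
$f\in\cN$. If $f^{2m}=0$ then $f^m$ is a constant function, so $f^{m+1}=0$. By
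descent $f^3=0$, hence $f^2$ is constant and $\cN\circ\cN\subset\RR$. It follows
that $(P(h)f)^2=P(h)P(f)h^2=0$. Thus $P(h,h')f$ is constant for all
$h,h'\in\cQ$.

Lift the unit of $\cQ/\cN$ to an idempotent with Peirce spaces
$\cQ_1,\cQ_{1/2},\cQ_0$. Then $\cQ=\cQ_1+\cN$, and the constants lie in $\cQ_0$.
For $h\in\cQ_1$ the Peirce rules place $P(h,h')f$ in $\cQ_1+\cQ_{1/2}$, so it is
zero. It is also zero for $h,h'\in\cN$. By~\eqref{hess}, $\nabla f$ is parallel.

Therefore $M=M'\times\RR^k$ locally, with $\cN$ the affine functions of $y$.
Eq.~\eqref{osc} for $f=y_j$ gives $V=V'+4\ep|y|^2+\ell(y)$, with $V'$ a function
on $M'$. For $f\in\cQ$ we have $\partial_{y_j}f=4y_j\circ f\in\cN$. So $f$ is a
function on $M'$ plus a function of $y$, and both summands satisfy~\eqref{osc}.

\emph{Step 3: the metric.} The elements of $\cQ$ independent of $y$ form an
ideal $\cQ'$ with $\cQ'\cap\cN=\RR$. Hence $\cQ'/\RR$ is semisimple. Lifting its
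unit to an idempotent $e$, we get $\cQ'=A\oplus\RR$, where $A=\ker(L_e-1)$ is a
subalgebra. A sum of squares in $A$ vanishes only trivially, so $A$ is
Euclidean.

Define $x:M'\to A$ by $\lan x,u\ran=u$. Then
$\lan x,u^2\ran=\frac14|\nabla u|^2\ge0$, so $x$ is positive semidefinite, and
$\dd x(\nabla h)=4x\circ h$. Thus $x$ is an immersion with tangent space $L_xA$.
The ranks of the $L_{x_\al}$ are lower semicontinuous with constant sum, so they
are constant, and so are the ranks of the $x_\al$. Hence $x$ is a local isometry
onto some $(\cM,g_0)$.

\emph{Step 4: the potential.} By Lemma~\ref{L:flow}, $W=V'-\ep\tr x$ satisfies
the second equation in~\eqref{osc} with zero right-hand side, for all $f\in A$.
Write $\dd W=\lan\zeta,\dd x\ran$ and $w=x\circ\zeta$, and let $\partial_h$ be
the derivative along $\frac14\nabla h$. By~\eqref{hess} the equation is
\begin{equation}\label{w}
\partial_hw=-P(\zeta,h)x=([L_x,L_\zeta]-L_w)h .
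\end{equation}
Equivalently, $x\circ\partial_h\zeta=(L_xL_\zeta-2L_\zeta L_x-L_w)h$. As
$\lan\zeta,\dd x\ran$ is closed, this operator is symmetric, which means
$[L_x,L_\zeta]=0$. So $x$, $\zeta$ and $w$ are diagonal in a common Jordan
frame, and~\eqref{w} gives $\partial_h(x\circ w)=[L_w,L_x]h=0$.

Thus $b=-x\circ w$ is constant, and $L_b$ commutes with $L_x$ for all values of
$x$. These values span $A$, so $b=\sum b_\al e_\al$. The eigenvalues of $b$ in
the common frame are $-x_i^2\zeta_i$. If $x_\al$ is singular, this forces
$b_\al=0$ and $w_\al=0$. Otherwise $\zeta_\al=-b_\al x_\al^{-2}$. Hence
$W=\lan b,x^{-1}\ran$ up to a constant.
\end{proof}

\section{The geometry behind nonseparability}\label{S:geo}

By Benenti's theorem~\cite{Be}, separable coordinates for a Riemannian natural
Hamiltonian are equivalent, on an open set, to separable coordinates
$(u^a,\theta^\mu)$ with two properties. The $\theta^\mu$ are ignorable, and the
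$\dd u^a$ are orthogonal to each other and to the $\dd\theta^\mu$. In
particular:
\begin{itemize}
\item[($*$)] if no two independent commuting local vector fields preserve the
Hamiltonian, every separation is equivalent to an orthogonal one.
\end{itemize}
To rule out orthogonal separation we use the Pontryagin form
$\Pi=\sum_{i<j}\Omega_{ij}\wedge\Omega_{ij}$, where $\Omega$ is the curvature
matrix in an orthonormal frame. It is conformally invariant~\cite{CS}.

\begin{lemma}\label{L:Pi}
If the HJ equation separates in orthogonal coordinates, then $\Pi=0$ on their
domain.
\end{lemma}

\begin{proof}
Let $g=\sum h_i^2(\dd u^i)^2$, $e^i=h_i\,\dd u^i$ and
$\ga_{ij}=h_j^{-1}\partial_j\log h_i$. Below, different letters denote different
indices. Put
\[
T^i_{jk}=\ga_{ij}(\ga_{ik}-\ga_{jk})-\ga_{ik}\ga_{kj}.
\]
In any orthogonal coordinates $R_{ijkl}=0$ and
$R_{ijik}=-T^i_{jk}-(h_jh_k)^{-1}\partial_j\partial_k\log h_i$. The Levi-Civita
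separability conditions
\[
\partial_j\partial_kg^{ii}=\partial_j\log g^{kk}\,\partial_kg^{ii}
+\partial_k\log g^{jj}\,\partial_jg^{ii}
\]
say that $\partial_j\partial_k\log h_i=2h_jh_kT^i_{jk}$. Hence
$R_{ijik}=-3T^i_{jk}$ and
$\Pi=9\sum T^i_{jk}T^j_{il}\,e^i\wedge e^j\wedge e^k\wedge e^l$. Now
\begin{align*}
T^i_{jk}T^j_{il}={}&\ga_{ij}\ga_{ji}(\ga_{ik}-\ga_{jk})(\ga_{jl}-\ga_{il})
+\ga_{ik}\ga_{kj}\ga_{jl}\ga_{li}\\
&-\ga_{ik}\ga_{kj}\ga_{ji}(\ga_{jl}-\ga_{il})
-\ga_{ij}\ga_{jl}\ga_{li}(\ga_{ik}-\ga_{jk}).
\end{align*}
The first term is symmetric in $k,l$, and the second is invariant under a
$4$-cycle. The third and fourth have zero cyclic sum over $(i,j,k)$ and
$(i,j,l)$, respectively. So all four vanish on antisymmetrization.
\end{proof}

We need $\Pi$ for metrics of the form
$\sum_\mu\dd q_\mu^2+\sum_{i=1}^3a_i(q)^2\si_i^2$, where
$\dd\si_i=\nu_i\,\si_j\wedge\si_k$, $\nu_i=\pm1$, and $(i,j,k)$ is cyclic. The
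connection forms are $\om_{i\mu}=\partial_\mu a_i\,\si_i$ and
\[
\om_{jk}=\Gamma_i\si_i,\qquad
\Gamma_i=\frac{\nu_ja_j^2+\nu_ka_k^2-\nu_ia_i^2}{2a_ja_k}.
\]
The nonzero curvature forms are
\begin{align*}
\Omega_{jk}&=\dd\Gamma_i\wedge\si_i
+(\nu_i\Gamma_i-\Gamma_j\Gamma_k-\nabla a_j\cdot\nabla a_k)\,\si_j\wedge\si_k,\\
\Omega_{i\mu}&=\dd(\partial_\mu a_i)\wedge\si_i
+(\nu_i\partial_\mu a_i-\Gamma_j\partial_\mu a_k-\Gamma_k\partial_\mu a_j)\,
\si_j\wedge\si_k .
\end{align*}
Therefore $\Pi=\dd\phi\wedge\si_1\wedge\si_2\wedge\si_3$, with
\begin{equation}\label{phi}
\phi=\sum_i\nu_i(\Gamma_i^2+|\nabla a_i|^2)-2\Gamma_1\Gamma_2\Gamma_3
-2\sum_i\Gamma_i\,\nabla a_j\cdot\nabla a_k .
\end{equation}

\begin{lemma}\label{L:sym}
Let $\cM$ be the open cone of $A=\Sym_3\oplus\,\RR^{n-6}$, with $b_\al>0$ on the
one-dimensional ideals. Then $\Pi\ne0$ on a dense open set, and no two
independent commuting local vector fields preserve $\cH$.
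\end{lemma}

\begin{proof}
On $\Sym_3$ write $x=R\diag(q_1^2,q_2^2,q_3^2)R^T$ with $R\in\SO(3)$. Then $g_0$
has the above form, with $\nu_i=1$ and $a_i^2=(q_j^2-q_k^2)^2/(q_j^2+q_k^2)$.
The $a_i$ are homogeneous of degree one and even in $q_3$. On the boundary arc
$q=(\cos s,\sin s,0)$, $0<s<\pi/4$, we thus have
$\nabla a_i\cdot\nabla a_j=a_ia_j+a_i'a_j'$ and
\[
a=(\sin s,\cos s,\cos2s),\quad\Gamma=(\cos s,-\sin s,\sin2s),\quad
\phi=2+3\sin^22s .
\]
So the analytic function $\phi$ is nonconstant, which proves the first claim.

As $\cM$ is convex and $g_0$ is analytic, local conformal Killing fields extend
to $\cM$ and form a finite-dimensional space. We first find the Killing fields
of $g_0$ for $n=6$, by applying the proof of Theorem~\ref{T:conv} at the point
$x=e$ with $V=0$ and $\ep=0$. It produces a flat factor and a map $\hat x$ into
a Jordan algebra $\hat A$, which is nonzero since $\Pi\ne0$. The construction is
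canonical, hence equivariant under the isotropy group $\SO(3)$.

This group acts on $T_e\cM$ as a line plus an irreducible $5$-dimensional
module. It fixes each radial vector $\hat x_\al$, so $\hat A$ is simple. Now
$T_e\cM$ is the invariant sum of the flat part and of the Peirce spaces
$\hat A_{1/2}$ and $\hat A_1\ni\hat x$ of the support of $\hat x$. If the
$5$-dimensional module were one of the first two summands, $\hat x$ would have
rank one. Then $g_0$ would be flat, or a cone over the manifold of primitive
idempotents. The latter is a rank one symmetric space~\cite{Hi} of dimension
$5$, hence of constant curvature. In both cases $\Pi=0$, a contradiction.

So $T_e\cM=\hat A_1=\hat A$, and $\cQ=\Sym_3\oplus\,\RR$ by dimension. Killing
fields act faithfully on $\cQ\circ\cQ=\Sym_3$ by derivations, so they form
$\mathfrak{so}(3)$. There are no nonzero parallel fields, because $\cQ\circ\cQ$
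contains no nonzero constant.

For general $n$ it follows that a Killing field of $g_0$ is an element of
$\mathfrak{so}(3)$ plus a Euclidean Killing field. If it preserves $J_+^e$, the
Euclidean part preserves $\sum b_jq_j^{-2}$ and so vanishes. Suppose finally
that a two-dimensional abelian algebra preserves $\cH$. Its dilates preserve
$\ka t\,\cH(tx,\xi/t)$, which tends to $J_+^e$ as $t\to0$. A limit point in the
Grassmannian of conformal Killing fields is a two-dimensional abelian subalgebra
of $\mathfrak{so}(3)$, which is impossible.
\end{proof}

\section{Separability of the HJ equation}\label{S:sep}

\begin{theorem}\label{T:sep}
Consider quadratically MS natural Hamiltonians on Riemannian $n$-manifolds, and
count separable coordinate systems up to equivalence.
\begin{enumerate}
\item For $n=2$, each of them separates in more than one system.
\item For $n=3$, there is one that separates in exactly one system.
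\item For every $n\ge4$, there is one that does not separate on any open set.
For $n\ge6$ any Hamiltonian $\cH$ as in Lemma~\ref{L:sym} will do.
\end{enumerate}
All these examples have $n$ independent quadratic integrals in involution.
\end{theorem}

\begin{proof}
Part 1 is classical. On a surface every nontrivial quadratic integral gives
Liouville coordinates along its eigendirections. The integrals that are diagonal
in given Liouville coordinates span a plane modulo constants. So three
independent integrals give at least two systems.

In what follows $c_1,c_2,c_3$ are the diagonal matrix units of $\Sym_3$, and $b$
is the coupling constant of this ideal. At a diagonal matrix $x$,
\begin{equation}\label{Ci}
C^{c_i}-b=4\sum_{j\ne i}x_ix_j\xi_{ij}^2\qquad(i=1,2,3).
\end{equation}
These are independent functions of $\xi_{12},\xi_{13},\xi_{23}$.

\medskip\noindent\emph{The case $n\ge6$.} By Theorem~\ref{T:main}, $\cH$ is
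quadratically MS. By ($*$) and Lemmas~\ref{L:Pi} and~\ref{L:sym}, it does not
separate. Complete the $c_i$ to a Jordan frame $c_1,\dots,c_{n-3}$. By
Remark~\ref{R:sl2} the $n$ integrals
$I^{c_1},\dots,I^{c_{n-3}},C^{c_1},C^{c_2},C^{c_3}$ commute. They are
independent, since at $x=e$ they determine $\cH=\ka^{-1}\sum I^{c_i}$ and the
squares of all entries of $\xi$. The system of~\cite{EMT} is the case $n=6$,
$\om=\la=b=0$.

\medskip\noindent\emph{The case $n=5$.} Take $A=\Sym_3$, $b=0$ and $r^2=\tr x$.
Then $J_+^e=p_r^2+C^e/r^2$, and $H_5=C^e$ is the geodesic Hamiltonian of the
hypersurface $\Sigma=\{r=1\}$. If $H_5$ separated, so would $J_+^e$, which we
have just excluded. The $C^u$ commute with $J_\pm^e$, so they are integrals of
$H_5$ on $T^*\Sigma$.

Suppose that $J_-,J_0,J_+$ are linearly independent in $A$. This holds at
\begin{equation}\label{pt}
x=\diag(1,2,3),\qquad\xi=E_{12}+E_{21}.
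\end{equation}
The linear syzygies of three independent linear forms make up a
three-dimensional space. Hence so do the solutions of
\begin{equation}\label{syz}
J_+^u\,\delta J_-^u+J_-^u\,\delta J_+^u-2J_0^u\,\delta J_0^u=0
\qquad\text{for all }u,
\end{equation}
and at least $12-3=9$ of the $C^u$ are independent. The five integrals
$C^{c_i},C^{c_1+c_2},C^e$ commute. They are independent by~\eqref{Ci}, because
at $x=e$ the last two depend on the diagonal of $\xi$ through
$(\xi_{11}-\xi_{22})^2$ and $\sum_{i<j}(\xi_{ii}-\xi_{jj})^2$.

\medskip\noindent\emph{The case $n=4$.} Let $\eta=\diag(1,1,-1)$, and let $M^4$
be the manifold of rays of positive definite $x\in\Sym_3$ with $\tr(\eta x)=0$.
Its cotangent bundle is the quotient of the $10$-dimensional manifold
$Z=\{\tr(\eta x)=\tr(x\xi)=0\}$ by the maps $(x,\xi)\mapsto(tx,\xi/t)$ and
$\xi\mapsto\xi+t\eta$. On $Z$ both maps preserve
\[
H_4=\frac{4\tr(\eta\xi x\xi)}{\tr(\eta x^{-1})}.
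\]
Each ray contains a matrix $R\diag(\cos^2s,\sin^2s,1)R^T$ with $R\in\SO(2,1)$.
In these variables $H_4$ is dual to the Riemannian metric
$\varrho\,(\dd s^2+\sum a_i^2\si_i^2)$, where the $\si_i$ are the entries of
$R^{-1}\dd R$ and
\[
\varrho=\frac4{\sin^22s}-1,\qquad
a=\Big(\frac{1+\sin^2s}{\cos s},\ \frac{1+\cos^2s}{\sin s},\ \cos2s\Big).
\]

Put $\tilde J_-=x$, $\tilde J_0=x\xi\eta+\eta\xi x$ and
$\tilde J_+=\eta J_+\eta$, and form $\tilde C^u$ from them as before. The
substitution $(x,\xi)\mapsto(\theta x\theta,\theta^{-1}\xi\theta^{-1})$, with
$\theta=\diag(1,1,\mathrm i)$, shows that they obey~\eqref{flow} with $\ep=0$
under the flow of $\frac12J_+^\eta$. So $\tilde C^u$ commutes with $J_+^\eta$.
The equation $J_+^\eta=0$ means $b=-H_4$, and by metamorphosis this substitution
turns the $\tilde C^u$ into quadratic integrals of $H_4$. They descend to
$T^*M^4$: they are invariant under scaling, and the shift acts by
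\[
\tilde J_0\mapsto\tilde J_0+2t\tilde J_-,\qquad
\tilde J_+\mapsto\tilde J_++4t\tilde J_0+4t^2\tilde J_- .
\]
At the point~\eqref{pt} of $Z$, the matrices $x$, $\tilde J_0=3\xi$ and
$\tilde J_+=-\frac87\diag(2,1,3)$ are independent, and $\xi\mapsto\tilde J_0$ is
injective. By~\eqref{syz}, at least $10-3=7$ integrals are independent. Also
$\tilde C^{c_i}=C^{c_i}$. These three commute, and by~\eqref{Ci} they form an
independent set together with $H_4$.

As $s\to0$ we have $a_2=2/s+O(s)$ and $a_1,a_3=1+O(s^2)$. So~\eqref{phi} gives
$\phi=12\nu_2s^{-4}+O(s^{-2})$, and $\Pi\ne0$ on a dense open set. The scalar
curvature is a meromorphic function of $s$. It has a triple pole where
$\sin2s=2$, since there $\varrho$ has a simple zero and the $a_i$ are finite and
nonzero. It is thus nonconstant, and local Killing fields preserve $s$.

The ratios $a_i/a_j$ are nonconstant, so the level sets of $s$ generically have
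distinct principal curvatures. A Killing field therefore preserves a frame and
is determined by its value at one point. Hence the Killing algebra is
$\mathfrak{so}(2,1)$, which has no two-dimensional abelian subalgebra. By ($*$)
and Lemma~\ref{L:Pi}, $H_4$ does not separate.

\medskip\noindent\emph{The case $n=3$.} Let $\mathbf L$ be the angular momentum
on the unit sphere with coordinates $(\vartheta,\varphi)$. On
$(0,\frac\pi2)\times S^2$ take
\[
H_3=\frac{p_\chi^2}2+\frac{K_1}{\sin^2\chi}+\frac{K_2}{\cos^2\chi},\qquad
K_1=\frac{\mathbf L^2}8,\quad K_2=\frac{p_\varphi^2}8 .
\]
It separates in $(\chi,\vartheta,\varphi)$. We determine all its local
homogeneous quadratic integrals $F=fp_\chi^2+F_1p_\chi+F_0$. Put
$\delta_i=\{\cdot,K_i\}$ and $\tau=\tan\chi$. The coefficients of
$p_\chi^3,p_\chi^2,p_\chi$ in $\{F,H_3\}=0$ give
\begin{align*}
F_1&=X+\tau^{-1}\delta_1f-\tau\delta_2f,\\
F_0&=Y+\tau^{-1}\delta_1X-\tau\delta_2X
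+\tau^{-2}(2K_1+\tfrac12\delta_1^2)f+\tau^2(2K_2+\tfrac12\delta_2^2)f .
\end{align*}
Here $f,X,Y$ are functions on $T^*S^2$ of degrees $0,1,2$ in the momenta. The
remaining equation is
\begin{equation}\label{last}
(\tau^{-1}\delta_1+\tau\delta_2)F_0+2(\tau^{-2}K_1-\tau^2K_2)F_1=0 .
\end{equation}
Its coefficients of $\tau^{-3}$ and $\tau^{-2}$ say that $f'''=-16f'$ and
$X''=-4X$ along unit speed geodesics of $S^2$.

Both equations are of finite type and $\mathrm O(3)$-invariant, so their local
solutions extend to $S^2$ and form $\mathrm O(3)$-modules. With
$z=\sin\vartheta\,e^{\mathrm i\varphi}$, the irreducible modules of functions
and of vector fields are generated by $z^l$, by $\nabla z^l$, and by
$\nabla z^l$ rotated through a right angle. Along a meridian these give
multiples of $\sin^l\vartheta$, $(\sin^l\vartheta)'$ and $\sin^{l-1}\vartheta$.
Hence $f$ is constant, and $X$ is the momentum of the gradient of a spherical
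harmonic of degree $2$.

Subtracting $2fH_3$, we may take $f=0$. The rest of~\eqref{last} is then
$\delta_1Y=\delta_2Y=0$ and $\partial_\varphi^2X=-4X$. So the complexified space
of integrals has the basis
\[
H_3,\quad K_1,\quad K_2,\quad
G=p_\chi X+\cot\chi\,\delta_1X-\tan\chi\,\delta_2X,\quad\bar G,
\]
where $X$ is the momentum of $\nabla z^2$. Looking at the highest power of
$p_\chi$ we find $\delta_1|G|^2\ne0$, whereas $\delta_2|G|^2=0$ and
$\delta_2\arg G\ne0$. The five integrals are therefore independent, and $H_3$ is
quadratically MS.

In the same way, $\delta_1G$ and $\delta_2G$ are linearly independent, and
$\{G,\bar G\}=p_\chi^2\{X,\bar X\}+\dots\ne0$. Sorting by weights under
$\partial_\varphi$, we see that the kernel of the bracket on
$\bigwedge^2\lan K_1,K_2,G,\bar G\ran$ is spanned by $K_1\wedge K_2$. Thus
$\lan H_3,K_1,K_2\ran$ is the only commutative space of such integrals that
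contains $H_3$ and has dimension at least three. Two commuting Killing fields
would give one of dimension four. By ($*$), every separation is then equivalent
to an orthogonal one, and its St\"ackel integrals span $\lan H_3,K_1,K_2\ran$.
Their common eigendirections are
$\partial_\chi,\partial_\vartheta,\partial_\varphi$, so the separable system is
unique.
\end{proof}

\begin{remark}
Theorem~\ref{T:sep} decides multiseparability in every dimension. It also
decides whether at least one separable system must exist, except for $n=3$. We
have not settled that case.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BEHR} \'A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco, A
maximally superintegrable system on an $n$-dimensional space of nonconstant
curvature, Physica D 237 (2008) 505.

\bibitem{BEHR2} \'A. Ballesteros, A. Enciso, F.J. Herranz, O. Ragnisco,
Hamiltonian systems admitting a Runge--Lenz vector and an optimal extension of
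Bertrand's theorem to curved manifolds, arXiv:0810.0999.

\bibitem{Be} S. Benenti, Intrinsic characterization of the variable separation
in the Hamilton--Jacobi equation, J. Math. Phys. 38 (1997) 6578; Separability in
Riemannian manifolds, SIGMA 12 (2016) 013.

\bibitem{BDMN} A. Bolsinov, H.R. Dullin, V.S. Matveev, Y. Nikolayevsky, On
separation of variables for symmetric spaces of rank 1, arXiv:2504.04999.

\bibitem{CS} S.-S. Chern, J. Simons, Characteristic forms and geometric
invariants, Ann. of Math. 99 (1974) 48.

\bibitem{EMT} M.A. Escobar-Ruiz, W. Miller Jr., A.V. Turbiner, Four-body problem
in $d$-dimensional space: ground state, (quasi)-exact-solvability. IV,
arXiv:1811.06008.

\bibitem{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford
University Press, 1994.

\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani,
Coupling-constant metamorphosis and duality between integrable Hamiltonian
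systems, Phys. Rev. Lett. 53 (1984) 1707.

\bibitem{Hi} U. Hirzebruch, \"Uber Jordan-Algebren und kompakte Riemannsche
symmetrische R\"aume vom Rang 1, Math. Z. 90 (1965) 339.

\bibitem{Ja} N. Jacobson, \emph{Structure and Representations of Jordan
Algebras}, AMS, 1968.

\bibitem{KKM} E.G. Kalnins, J.M. Kress, W. Miller Jr., Families of classical
subgroup separable superintegrable systems, arXiv:0912.3158.

\bibitem{KSV} J. Kress, K. Sch\"obel, A. Vollmer, An algebraic geometric
foundation for a classification of second-order superintegrable systems in
arbitrary dimension, J. Geom. Anal. 33 (2023) 360.

\bibitem{Me} G. Meng, Generalized Kepler problems I: without magnetic charges,
arXiv:1104.2585.

\bibitem{PW} S. Post, P. Winternitz, A nonseparable quantum superintegrable
system in 2D real Euclidean space, arXiv:1101.5405.

\bibitem{Ri} D. Riglioni, Classical and quantum higher order superintegrable
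systems from coalgebra symmetry, arXiv:1304.4918.

\bibitem{Ti} J. Tits, Une classe d'alg\`ebres de Lie en relation avec les
alg\`ebres de Jordan, Indag. Math. 24 (1962) 530.

\bibitem{VY} E.B. Vinberg, O.S. Yakimova, Complete families of commuting
functions for coisotropic Hamiltonian actions, arXiv:math/0511498.

\end{thebibliography}

\end{document}
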